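\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}

\title{Random planar maps beyond the Brownian exponent, or how to pay for negative faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For planar maps with nonnegative face weights and a boundary of length $2n$, the polynomial factor $n^{-\alpha-1/2}$ in the partition function has $\alpha\le2$, the value $2$ being that of the Brownian disk. Larger values occur at the multicritical points of the one-matrix model, but there the weights have both signs. We show that part of the multicritical family is nevertheless probabilistic. For every $\alpha$ slightly larger than $2$, we construct nonnegative face weights, on maps without bottlenecks, which reproduce exactly the multicritical partition functions and distance profiles. The distances from the root along the boundary converge to a Bessel bridge of dimension $2\alpha+1>5$. The proof uses the enumeration of tight pairs of pants to produce bottlenecks at every scale, and cancels the negative faces against them. We also show that no such weights exist for $\alpha>(1+\sqrt{13})/2$.
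\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context and motivations.}
The main family of random maps in which graph distances are exactly computable is that of Boltzmann maps, where a face of degree $2k$ carries a weight $g_k$. The two-point function was obtained in~\cite{BDG03} and related to continued fractions in~\cite{BG12}. Bouttier, Guitter and Miermont~\cite{BGM22} later cut maps with three boundaries along geodesics, and found a remarkably simple formula when these boundaries are \emph{tight}, that is, shortest in their homotopy class.

With nonnegative weights, the classical large-scale behaviours form a one-parameter family. The partition function of maps with a boundary of length $2n$ behaves as $\mu^nn^{-\alpha-1/2}$ with $1\le\alpha\le2$, see for instance~\cite{BBG12}. The value $\alpha=1$ corresponds to trees, the range $1<\alpha<2$ to maps with large faces~\cite{LGM11,CMR25}, and $\alpha=2$ to Brownian geometry. In the Brownian disk, the distances from the root along the boundary form a Bessel bridge of dimension five~\cite{LG22}.

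The formulas do not stop at $\alpha=2$. For any $\alpha>1$, consider the weights
\begin{equation}\label{eq:abm}
g_1=1-\frac\alpha4,\qquad \binom{2k-1}{k}4^kg_k=(-1)^k\binom{\alpha}{k}\quad(k\ge2).
\end{equation}
Integer values of $\alpha$ give Kazakov's multicritical points~\cite{Kaz89,Sta90}, and the interpolation is due to Ambj\o rn, Budd and Makeenko~\cite{ABM16}. Multicritical distance statistics were already computed in~\cite{BDG03}. However, as soon as $\alpha>2$ some weights are negative, and for $2<\alpha<3$ all the $g_k$ with $k\ge3$ are. To our knowledge, no random map with these distance statistics was known.

Our purpose is to construct such maps. They show that Brownian geometry is not the endpoint of the exactly solvable family: nonnegative weights reach beyond it, provided that we let the maps have fewer bottlenecks.

\paragraph{Overview.}
All maps are planar and bipartite. A \emph{disk} of perimeter $2n$ is a map with a rooted outer face of degree $2n$. Let $v_0,\ldots,v_{2n}=v_0$ be the vertices met along this face, starting from the root. The \emph{profile} of the disk is the Dyck path $(d(v_0,v_i))_{0\le i\le2n}$.

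For a set $U$ of inner faces, let $f(U)$ be the number of edges with exactly one side in $U$. A nonempty set $U$ is a \emph{bulb}, of \emph{size} $f(U)/2$, if
\begin{equation}\label{eq:bulb}
\max\bigl(f(V),f(V')\bigr)>f(U)\quad\text{for every partition $U=V\sqcup V'$ into nonempty sets.}
\end{equation}
One should think of a region behind a bottleneck, which is always shorter to walk around than to cross. A disk is \emph{lean} if no bulb has more than one face and no edge has the same inner face on both sides. We will see that collapsing the maximal bulbs turns any disk into a lean one, without changing the distances between boundary vertices. Lean disks with nonnegative face weights therefore include the classical models.

We write $(a)_n=a(a+1)\cdots(a+n-1)$. Our main result is the following.

\begin{thm}\label{thm:main}
There is $\eps_0>0$ such that, for every $\alpha\in(2,2+\eps_0)$, there exist \emph{nonnegative} numbers $w_1,w_2,\ldots$ with the following property. Count lean disks with a weight $w_k$ per inner face of degree $2k$. Then the total weight of those with a given profile is the product, over the steps $i\to i-1$ of this profile, of
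\begin{equation}\label{eq:Ri}
R_i=\frac{4\,i\,(i+2\alpha-1)}{(i+\alpha)(i+\alpha-1)}.
\end{equation}
The total weight of lean disks of perimeter $2n$ is
\begin{equation}\label{eq:target}
m_n^*=16^n\frac{(1/2)_n}{(\alpha+1)_n}\sim\frac{\Gamma(\alpha+1)}{\sqrt\pi}\,16^n\,n^{-\alpha-1/2}.
\end{equation}
\end{thm}

The numbers $m_n^*$ are the even moments of the probability density proportional to $(16-y^2)^{\alpha-1/2}$ on $[-4,4]$. This is the spectral density of the signed model~\eqref{eq:abm}, see~\cite{ABM16}, and the $R_i$ are its continued fraction coefficients.

\begin{cor}\label{cor:bessel}
For $\alpha\in(2,2+\eps_0)$, sample a lean disk of perimeter $2n$ with probability proportional to its weight. Then $\bigl(d(v_0,v_{\lfloor2nu\rfloor})/\sqrt{2n}\bigr)_{0\le u\le1}$ converges in law, for the uniform topology, to a Bessel bridge of dimension $2\alpha+1$ from $0$ to $0$.
\end{cor}

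Distinct values of $\alpha$ thus give distinct scaling behaviours. Our proof does not give a useful value of $\eps_0$, but some restriction is necessary.

\begin{thm}\label{thm:nogo}
If $\alpha>(1+\sqrt{13})/2\approx2.303$, there are no nonnegative face weights on lean disks whose partition functions are $\mu^nm_n^*$ for some $\mu>0$. This applies in particular to Kazakov's points $\alpha=3,4,\ldots$
\end{thm}

Our strategy is the following. A face and a bulb with the same perimeter are metrically interchangeable, so a negative face weight is harmless if bulbs of the same size outweigh it. We therefore need a lower bound on the weight of bulbs, at every scale, in a model which already has negative weights at smaller scales. We obtain it by marking three faces of degree two: if the boundary is tight and no short curve encloses just two of them, they lie in a bulb. This event is estimated using the formula of~\cite{BGM22}. We then approach the multicritical point one dyadic scale at a time, alternately adding faces of degree two and removing some of the bulbs that they create.

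Several ingredients have classical origins. Bulbs are a strict version of the well-linked sets of graph minor theory, and our use of three marks is inspired by tangles~\cite{RS91}. Our substitution is modelled on the one for irreducible maps~\cite{BG14}, and the use of universal covers follows~\cite{BGM22}.

\paragraph{Outline.}
Section~\ref{sec:bulbs} establishes the substitution. Section~\ref{sec:models} collects the enumerative input and explains how to evaluate the resulting series. Section~\ref{sec:probes} gives the lower bound on bulbs, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Corollary~\ref{cor:bessel} and Theorem~\ref{thm:nogo} are proved in Section~\ref{sec:cons}, and Section~\ref{sec:conc} lists open questions.

\section{Bulbs and lean maps}\label{sec:bulbs}

\subsection{Preliminaries: uncrossing}

We need maps $M$ with one or more labeled \emph{marked} faces, including the outer face. Either the outer face is rooted or there are three marked faces, so there are no symmetries. Unmarked faces are called \emph{inner}. We remove a point from each marked face and lift $M$ to the universal cover, obtaining a map $\tilde M$. For a disk with no other mark, $\tilde M=M$. The deck group is free, and acts freely on the inner faces of $\tilde M$.

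We define $f$ and bulbs for finite sets of inner faces of $\tilde M$. Like any cut function, $f$ satisfies
\begin{equation}\label{eq:sub}
f(U\cap V)+f(U\cup V)\le f(U)+f(V),\qquad f(U\setminus V)+f(V\setminus U)\le f(U)+f(V).
\end{equation}
A set $U$ is \emph{tight} if $f(V)\ge f(U)$ for all finite $V\supset U$. A set $V$ \emph{splits} $U$ if $U\cap V$ and $U\setminus V$ are nonempty.

Let $e(V,V')$ be the number of edges between $V$ and $V'$, and let $\partial V$ be the number of edges between $V$ and the complement of $U$. The inequality in~\eqref{eq:bulb} then reads
\begin{equation}\label{eq:bulb2}
e(V,V')>\min(\partial V,\partial V').
\end{equation}
In particular, a bulb remains a bulb, of no larger size, when some of its boundary edges are identified in pairs.

\begin{lem}\label{lem:uncross}
\begin{enumerate}[label=(\alph*)]
\item If $V$ splits a bulb $U$, then $f(V\cup U)<f(V)$ or $f(V\setminus U)<f(V)$.
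\item A disjoint union of bulbs is a bulb as soon as~\eqref{eq:bulb} holds for the partitions which split none of them.
\item Every bulb lies in a tight bulb of no larger size.
\item Two tight bulbs are nested or disjoint.
\item A tight bulb is the interior of a simple cycle. A path joining two vertices of this cycle through the interior is strictly longer than one of the two arcs between them.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:sub}, $f(U\cap V)>f(U)$ implies $f(V\cup U)<f(V)$, while $f(U\setminus V)>f(U)$ implies $f(V\setminus U)<f(V)$. This gives (a).

For (b), take a partition $(V,V')$ violating~\eqref{eq:bulb} and splitting the fewest pieces. Suppose it splits a piece $U$, say with $f(U\cap V)>f(U)$. Passing to $(V\cup U,V'\setminus U)$ decreases both values of $f$. The second part is nonempty because $f(V\cup U)<f(V\cup V')$. This contradicts our choice.

For (c), let $U$ be a bulb. By~\eqref{eq:sub}, there is a smallest set $\hat U$ minimizing $f$ among the finite supersets of $U$, and it is tight. Let $\hat U=V\sqcup V'$. If one part contains $U$, its value of $f$ exceeds $f(\hat U)$. Otherwise we may assume $f(U\cap V)>f(U)$, and then $f(V)>f(V\cup U)\ge f(\hat U)$.

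For (d), suppose that the tight bulbs $U,V$ split each other. Tightness and~\eqref{eq:sub} give $f(U\cap V)\le\min(f(U),f(V))$. Hence $f(U\setminus V)>f(U)$ and $f(V\setminus U)>f(V)$, contradicting~\eqref{eq:sub}.

For (e), a bulb is connected through edges by~\eqref{eq:bulb2}. A tight set has no hole, since filling it would decrease $f$. So it is bounded by a simple cycle. A simple path through the interior partitions the faces in two, and the last claim is~\eqref{eq:bulb2}.
\end{proof}

\subsection{The substitution}

Fix $K\ge1$ and suppose that the inner faces have degree at most $2K$. A \emph{$K$-block} is a maximal bulb of size at most $K$. By (d), a tight bulb is disjoint from its nontrivial translates, since such a translation cannot preserve a finite set of faces. Bulbs therefore have bounded cardinality. By (c) and (d), the $K$-blocks are tight and partition the inner faces of $\tilde M$.

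We call $M$ \emph{$K$-lean} if every $K$-block is a single face and no edge of $\tilde M$ has the same inner face on both sides. A \emph{$k$-filling} is a disk of perimeter $2k$ with a simple boundary, whose inner faces form a bulb.

\begin{prop}\label{prop:subst}
Among maps with inner faces of degree at most $2K$, emptying the $K$-blocks is a bijection onto the $K$-lean maps with the same marked faces, equipped with a $k$-filling for each inner face of degree $2k$.
\end{prop}

\begin{proof}
The blocks are interiors of simple cycles and are permuted by the deck group, so emptying them defines a map, the \emph{skeleton} of $M$. It is $K$-lean by Lemma~\ref{lem:uncross}(b). We root the fillings by any deterministic rule depending on the skeleton.

Conversely, insert fillings in a $K$-lean map, and let $U$ be one of their lifts. By (a), any finite superset of $U$ can be changed into a union of fillings containing $U$ without increasing $f$. As the faces of the skeleton are tight, $U$ is tight. By (d), the block containing $U$ is a union of fillings. It is then a bulb of the skeleton, so it equals $U$.
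\end{proof}

Let $g=(g_1,\ldots,g_K)$ be formal face weights, vertices having weight one. Let $N_k(g)$ be the generating function of $k$-fillings. The linear part of $g\mapsto x=(N_1(g),\ldots,N_K(g))$ is unitriangular, so this change of variables is formally invertible.

A family $\CC$ of maps is \emph{robust} if membership depends only on the skeleton. Its generating function then satisfies
\begin{equation}\label{eq:robust}
\CC(g)=\CC^{[K]}(N_1(g),\ldots,N_K(g)),
\end{equation}
where the \emph{lean series} $\CC^{[K]}(x)$ counts its $K$-lean members with face weights $x_k$. The point is that $\CC^{[K]}$ has nonnegative coefficients, and that $x$ may be nonnegative when $g$ is not.

We shall meet two kinds of robust conditions.
\begin{itemize}
\item By (e), shortest paths between skeleton vertices, and shortest noncontractible closed walks in a given class, never enter a filling. Conditions on their lengths or their uniqueness are robust.
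\item A \emph{probe} is a marked face of degree $2$ other than the outer face. In a disk with probes, we may also consider the bulbs and blocks obtained by regarding the probes as inner faces. Each filling is a bulb in this sense too, by the remark after~\eqref{eq:bulb2}. By (b), a union of fillings and probes is then a bulb if and only if it is one in the skeleton. Hence being a $k$-filling is robust. So is the distribution of the probes among the $k$-blocks, for $k\ge K$.
\end{itemize}

Finally, let $F_n$ be the generating function of disks of perimeter $2n$. Every tight set in such a disk has $f\le2n$. Thus, for $K\ge n$, the series $F_n^{[K]}$ counts the lean disks of the introduction. It involves only $x_1,\ldots,x_n$, and it dominates $x_n$.

\section{Models and their realizations}\label{sec:models}

\subsection{Chebyshev coordinates}

For a sequence $m=(m_n)_{n\ge0}$ with $m_0=1$, and for $r>0$, set
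\[
z_j(m,r)=\sum_{i=0}^j(-1)^{j-i}\binom{j+i}{2i}\frac{m_i}{r^i},\qquad c_j=z_j-z_{j-1}\quad(j\ge1).
\]
If the $m_n$ are the even moments of $y=2\sqrt r\cos\theta$, then $z_j$ is the mean of the Chebyshev polynomial $\sin((2j+1)\theta)/\sin\theta$, and $c_j$ is the mean of $2\cos2j\theta$. The classical enumeration of disks~\cite{Eyn16,BG12} can be written as
\begin{equation}\label{eq:disk}
z_j(F,R)=R\,\mathbf 1_{j=0}-\sum_{k}\binom{2k-1}{k+j}g_kR^k\qquad(j\ge0),
\end{equation}
where the case $j=0$ defines the series $R$.

We call \emph{model of degree $K$} a pair $(m,R)$ of numerical data, with $R>0$, such that $z_j(m,R)=0$ for all $j\ge K$. It is determined by $R$ and $m_1,\ldots,m_K$, or by $R$ and $c_2,\ldots,c_K$. It defines real weights $g_1,\ldots,g_K$ through~\eqref{eq:disk}.

For any $(m,r)$, we introduce the following sums over $1\le i\le K$:
\begin{align*}
A&=1+\sum c_i=z_K,& B&=-\sum i^2c_i,\\
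C&=\tfrac12\sum i^2(i^2-1)c_i,& D&=\tfrac16\sum i^2(i^2-1)(i^2-4)c_i.
\end{align*}
For a model, \eqref{eq:disk} gives $B=R-\sum_kk\binom{2k-1}{k}g_kR^k$, so $B$ measures the distance to criticality.

Let a prime denote $d/d\ln r$ at fixed $m$. The derivative of a Chebyshev polynomial gives $z_j'=-jz_j-\sum_{i<j}(2i+1)z_i$. Using $z_i=A-\sum_{i<l\le K}c_l$ and summing, we get
\begin{equation}\label{eq:ode}
\begin{aligned}
c_i'&=-i(z_i+z_{i-1}),& A'&=-B-K(K+1)A,\\
B'&=B-C+\tfrac12K^2(K+1)^2A,\qquad& C'&=2C+D-\tfrac16K^2(K+1)^2(K-1)(K+2)A.
\end{aligned}
\end{equation}

The \emph{probe flow} replaces $g_1$ by $g_1+\sigma$ and keeps the other weights fixed. The $p$-th derivative $\partial^p$ in $\sigma$ counts maps with $p$ labeled probes. The enumeration of annular maps (see~\cite[Section~6]{BGM22}) and~\eqref{eq:disk} give
\begin{equation}\label{eq:probe}
\partial F_n=\binom{2n}{n-1}R^{n+1},\qquad\partial R=\frac{R^2}{B}.
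\end{equation}
At frozen $r=R$, the first identity adds $R\,d\sigma$ to every $z_j$ with $j\ge1$. Hence, if we parametrize the flow by $\ln R$, only the equation for $c_1$ changes in~\eqref{eq:ode}, and it gains the term $B$. Along the flow we thus have
\begin{equation}\label{eq:flow}
c_i'=-i(z_i+z_{i-1})\ \ (i\ge2),\quad A=0,\quad B'=-C,\quad C'=2C+D,\quad\sigma'=B/R.
\end{equation}
In particular $\partial^2R=R^3B^{-2}(2+C/B)$.

\subsection{Evaluating lean series}

Note that $\partial F_1=R^2$ and $\partial^2F_1=2R^3/B$. We say that $x\in[0,\infty)^K$ \emph{realizes} a model of degree $K$ if the lean series of
\begin{equation}\label{eq:basic}
F_1,\ \ldots,\ F_K,\ \partial F_1,\ \partial^2F_1
\end{equation}
converge at $x$, with respective values $m_1,\ldots,m_K,R^2,2R^3/B$. The weights $g_k$ of the model may well be negative.

\begin{lem}\label{lem:eval}
Suppose that the lean series of~\eqref{eq:basic} converge at $x\ge0$. Then every $x'$ with $0\le x'\le x$ realizes a model, which depends continuously on $x'$. If the generating function of a robust family is a polynomial in $F_1,\ldots,F_K,R^{\pm1},B^{-1}$, then its lean series converges at $x'$ to the value of this polynomial in the model.
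\end{lem}

\begin{proof}
Along $\tau x'$, the series are analytic for $\tau\in[0,1)$ and continuous on $[0,1]$. The last two are at least $1$, so they define $R$ and $B^{-1}$ with the same regularity. Formal identities, such as $z_K(F,R)=0$, therefore extend to $\tau=1$. For the last claim, we have a power series in $\tau$ with nonnegative coefficients which continues analytically along $[0,1)$ and has a finite limit at $1$. By Pringsheim's theorem and monotone convergence, it converges at $1$ to this limit.
\end{proof}

Given $x\ge0$, we define for every $k\ge1$ a power series with nonnegative coefficients,
\[
X_k(\sigma)=\sum_{p\ge0}\frac{\sigma^p}{p!}\,\{\text{$k$-fillings with $p$ probes}\}^{[K]}(x).
\]
Formally it is $N_k(g_1+\sigma,g_2,\ldots,g_K)$, and $X_k(0)=x_k$ for $k\le K$.

\begin{lem}\label{lem:up}
Let $x$ realize a model of degree $K$, and suppose that the probe flow from this model exists for $\sigma\in[0,s]$ with $B>0$. For any $K'\ge K$, the vector $(X_1(s),\ldots,X_{K'}(s))$ realizes the model reached at time $s$, seen as a model of degree $K'$.
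\end{lem}

\begin{proof}
Let $\CC$ be one of the families~\eqref{eq:basic} for the degree $K'$. By~\eqref{eq:robust},
\[
\CC^{[K']}\bigl(X_1(\sigma),\ldots,X_{K'}(\sigma)\bigr)=\sum_{p\ge0}\frac{\sigma^p}{p!}(\partial^p\CC)^{[K]}(x).
\]
This is an identity between series with nonnegative coefficients in $x$ and $\sigma$, so it may be evaluated. By Lemma~\ref{lem:eval}, the right-hand side is the Taylor series of the value of $\CC$ along the flow. This value is analytic on $[0,s]$, and Pringsheim's theorem concludes. Each $X_k(s)$ is finite since $F_k^{[K']}$ dominates $x_k$.
\end{proof}

\section{Producing bulbs from tight boundaries}\label{sec:probes}

We use three known results, with vertex weight one. The first is the main formula of~\cite[Theorem~1.1]{BGM22}: maps with three labeled unrooted tight boundaries of positive lengths $2a,2b,2c$, with $a,b,c$ integers, are counted by
\begin{equation}\label{eq:pants}
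T_{a,b,c}=R^{a+b+c}/B.
\end{equation}
The second is that annular maps with two rooted tight boundaries of length $2j$ are counted by $2jR^{2j}$~\cite[Proposition~6.6]{BGM22}. The third is the trumpet decomposition, see~\cite[Proposition~6.5]{BGM22} and~\cite[Section~2]{BGM24}. If $\hat T_k$ counts disks of perimeter $2k$ with three probes and a tight outer face, it states that
\begin{equation}\label{eq:trumpet}
\partial^3F_n=\sum_{k=1}^n\binom{2n}{n-k}R^{n-k}\,\hat T_k.
\end{equation}

\begin{prop}\label{prop:key}
Let $x$ realize a model of degree $K$, and let $k>K$. Let $\Theta_k$ be the lean series, evaluated at $x$, of the disks of perimeter $2k$ with three probes which lie in a common $k$-block but not in a common $(k-1)$-block. Then
\[
\Theta_k\ge\frac{2k\,R^{k+3}}{B^2}\left(\frac CB-2k^2-3k\right).
\]
\end{prop}

\begin{proof}
The \emph{class} of a closed walk is the set of marked faces, other than the outer one, around which it winds an odd number of times. A closed walk can be rerouted on the same edges so as not to cross itself. After a small perturbation, it is then a simple curve enclosing exactly the faces of its class. So a marked face is tight if and only if its contour is shortest in its class.

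Call a disk with three probes \emph{good} if its outer face is tight and no closed walk of length at most $2k$ has a class of cardinality two. Call it \emph{bad} if its outer face is tight and it is not good. Both conditions are robust.

\emph{Step 1: good disks are counted by $\Theta_k$.} By tightness and Lemma~\ref{lem:uncross}(e), the probes are not in a common $(k-1)$-block.

Call a set of faces \emph{heavy} if it is the interior of a simple cycle of length at most $2k$ and contains at least two probes. By goodness it contains all three. Heavy sets exist. Indeed, the outer contour is a cactus, and otherwise the probes would lie in three different cycles of this cactus. One of these cycles does not separate the two others, and deleting it leaves a closed walk contradicting goodness.

Let $U$ be a minimal heavy set, and suppose it is not a bulb. Choose a partition $(V,V')$ violating~\eqref{eq:bulb2} with $e(V,V')$ minimal. If $V$ were disconnected, one of its components $V_0$ would satisfy $e(V_0,V')\le\partial V_0$, and $(V_0,U\setminus V_0)$ would be a violating partition with a smaller cut. The same holds for $V'$. So both parts are connected, and both touch the boundary of $U$ as $e(V,V')\ge1$. They are therefore bounded by simple cycles, of length at most $f(U)$. One of them contains two probes, which contradicts the minimality of $U$. Hence $U$ is a bulb, and the probes lie in a common $k$-block.

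\emph{Step 2: tight disks.} From~\eqref{eq:probe},
\[
\partial^3F_n=n\binom{2n}{n}R^n\left(\frac{n(\partial R)^2}{R}+\partial^2R\right).
\]
We have $\sum_{k\ge1}2k\binom{2n}{n-k}=n\binom{2n}{n}$ and $\sum_{k\ge1}2k^3\binom{2n}{n-k}=n^2\binom{2n}{n}$. Inverting~\eqref{eq:trumpet} gives
\begin{equation}\label{eq:That}
\hat T_k=2k\,R^{k+3}B^{-2}\,(k^2+2+C/B).
\end{equation}

\emph{Step 3: a strictly tight boundary.} Let $j\le k$. Consider a map counted by $T_{k,j,1}$, with an outer face of degree $2k$, a marked face $\varphi$ of degree $2j$, and a probe $p$.

Any multiset of edges with even vertex degrees, of class $\{\varphi\}$ and with at most $2j$ edges, is a simple cycle. To see this, decompose it into cycles. If one of them has class $\{\varphi\}$, it already has $2j$ edges. Otherwise there are cycles of classes $\{\varphi,p\}$ and $\{p\}$, whose total length is at least $2k+2$.

The interiors of the shortest walks of class $\{\varphi\}$ are thus the minimizers of the cut function among sets of faces containing $\varphi$ and no other marked face. By~\eqref{eq:sub} there is a largest one. Cutting along its boundary yields an annulus with two tight boundaries, and a map of the initial kind in which $\varphi$ is \emph{strictly tight}: its contour is the only shortest walk of its class.

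Conversely, gluing such an annulus preserves tightness. Indeed, a path in the annulus between two vertices of the gluing cycle forms an odd walk with one of the two arcs. It is thus no shorter than the other arc, by which it can be replaced without changing any class. It follows that the maps with $\varphi$ strictly tight, which form a robust family, are counted by $R^{-2j}T_{k,j,1}$.

\emph{Step 4: bad disks.} Take a bad $K$-lean disk $M$, and a pair of probes whose class has minimal length $2j\le2k$. Cut $M$ along a shortest walk in this class which does not cross itself. We get a map $M'$ containing these two probes, and a map $M''$ containing the outer face and the third probe. Each has a new marked face of degree $2j$. All the marked faces are tight, since walks in the pieces are also walks in $M$.

Choose the cut so that $M''$ has the fewest faces. Its new face is then strictly tight, as otherwise we could move the annulus of Step~3 to $M'$.

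Both pieces are $K$-lean. Indeed, the inner faces of their universal covers embed in $\tilde M$, and identifications of boundary edges preserve bulbs. Moreover, $M$ is determined by the pieces, one of $2j$ gluings, and one of $2k$ rootings. We thus have a coefficientwise inequality between lean series. By Lemma~\ref{lem:eval} and~\eqref{eq:pants}, the lean series of bad disks is at most
\[
3\sum_{j=1}^k(2k)(2j)\,T_{j,1,1}\,R^{-2j}\,T_{k,j,1}=2k\,R^{k+3}B^{-2}\cdot3k(k+1).
\]
Subtracting this from~\eqref{eq:That} and using Step~1 proves the proposition.
\end{proof}

\section{Reaching the multicritical point}\label{sec:proof}

We write $\alpha=2+\eps$ with $0<\eps\le1/4$. The constants implied by $O$, $\lesssim$ and $\asymp$ are absolute.

\subsection{Standard models}

For the moments~\eqref{eq:target} and $r=4$, the angle $\theta$ has density proportional to
\[
|\sin\theta|^{2\alpha}\ \propto\ 1+\sum_{i\ge1}c_i^*\cos2i\theta,\qquad c_i^*=\frac{2(-\alpha)_i}{(1+\alpha)_i}.
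\]
For $i\ge3$, the number $b_i=-c_i^*$ is positive and $b_i\asymp\eps\,i^{-5-2\eps}$. As the density vanishes at $0$ together with its first four derivatives,
\begin{equation}\label{eq:crit}
1+\sum_{i\ge1}c_i^*=\sum_{i\ge1}i^2c_i^*=\sum_{i\ge1}i^4c_i^*=0.
\end{equation}
For $K\ge2$ we set
\[
\gamma_K=\tfrac12\sum_{i\le K}i^2(i^2-1)c_i^*=\tfrac12\sum_{i>K}i^2(i^2-1)b_i\asymp K^{-2\eps}.
\]
We will repeatedly use that $\gamma_K-\gamma_{2K}\asymp\eps\gamma_K$, that $b_i\asymp\eps\gamma_KK^{-5}$ for $K<i\le2K$, and that for $3\le i\le2K$
\begin{equation}\label{eq:tails}
\sum_{l\ge i}b_l\lesssim ib_i,\qquad\eps\gamma_KK^{-4}\lesssim ib_i,\qquad\sum_{3\le l\le2K}l^6b_l\lesssim\eps\gamma_KK^2.
\end{equation}

Let $\Lambda\ge5$ be a large constant. For $K\in\{2,4,8,\ldots\}$, a model of degree $K$ is \emph{standard} if
\begin{enumerate}[label=(S\arabic*)]
\item $|c_i+b_i|\le\frac18(i/K)^2b_i$ for $3\le i\le K$,
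\item $|C-\gamma_K|\le(\frac14+K^{-2})\gamma_K$,
\item $B=C/(\Lambda K)^2$,
\item $|\ln(R/4)|\le2/(\Lambda K)^2$.
\end{enumerate}
Informally, such a model is multicritical up to distance $K$ and has correlation length $\Lambda K$.

Standard models of degree $K$ form a compact set. It is nonempty for $\Lambda$ large and $\eps$ small. Indeed, take $R=4$ and $c_i=-b_i$ for $3\le i\le K$. Then~\eqref{eq:crit} gives $C-\gamma_K=-2B-2\sum_{i>K}(i^2-1)b_i$, and choosing $c_2$ so that (S3) holds yields (S2).

Along any sequence of standard models with $K\to\infty$, we have $R\to4$ and $c_i\to c_i^*$ for all $i$. For $i\ge3$ this is (S1), and for $i=1,2$ it follows from $A=0$, $B\to0$ and~\eqref{eq:crit}. Consequently $m_n\to m_n^*$ for every $n$.

\subsection{Going down one scale}

This step concerns only real numbers, and involves no positivity.

\begin{lem}\label{lem:down}
Take $\Lambda$ large enough, then $\eps$ small enough. Let $(m,R)$ be a standard model of degree $2K\ge4$. There is an interval $I\ni R$, of logarithmic length at most $(\Lambda K)^{-2}$, with the following properties.
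\begin{enumerate}[label=(\roman*)]
\item For $K\le k\le2K$, the function $z_k(m,\cdot)$ has exactly one zero $r_k$ in $I$. For $k>K$, its absolute value exceeds $3b_k$ at both ends of $I$.
\item For $K<k\le2K$ and $r\in I$, we have $-2b_k\le c_k(m,r)<0$.
\item The model of degree $K$ given by $m_1,\ldots,m_K$ and $r_K$ is obtained from a standard model of degree $K$ by running the probe flow, with $B>0$, for a time $s\gtrsim\gamma_K(\Lambda K)^{-4}$. This standard model depends continuously on $(m,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma=\gamma_K$ and $\xi=\Lambda K$. Let $I$ be given by $|\ln(r/R)|\le\eta=H\eps\Lambda^2K^{-2}$, where $H\ge1$ is an absolute constant chosen below. By $o(1)$ we mean a quantity tending to $0$ with $\eps$, uniformly in $K$, for fixed $H$ and $\Lambda$.

We first keep $m$ fixed, and take the sums $A,B,C,D$ up to $2K$. At $r=R$ we have $A=0$, $C=C_0\asymp\gamma$ and $B=B_0=C_0/(4\xi^2)$. Suppose that $|c_i|\le2b_i$ for $3\le i\le2K$, that $|B|\le2B_0$ and that $|C|\le2C_0$. As long as this holds, \eqref{eq:ode} and~\eqref{eq:tails} give
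\[
|A|\lesssim B_0\eta\asymp H\eps\gamma K^{-4},\quad|c_i'|\lesssim Hi^2b_i,\quad|B'|\lesssim\gamma(1+H\eps),\quad|C'|\lesssim\gamma(1+H\eps K^2).
\]
Over $I$, the variations of $c_i$, $B$ and $C$ are therefore respectively
\begin{equation}\label{eq:var}
o(1)(i/K)^2b_i,\qquad o(1)B_0,\qquad o(1)\gamma(K^{-2}+\eps).
\end{equation}
So the assumed bounds persist throughout $I$, and (ii) holds.

For $K\le k\le2K$, we have $z_k=A-\sum_{k<i\le2K}c_i$. This is $O(\eps\gamma K^{-4})$ at $r=R$, and
\[
z_k'=-k(k+1)z_k+\sum_{i\le k}i^2c_i=-(1+o(1))B_0.
\]
Since $B_0\eta\asymp H\eps\gamma K^{-4}$, a large enough $H$ gives (i).

Now consider the model of degree $K$ in (iii), with sums taken up to $K$. By~\eqref{eq:var} and (S1), it satisfies
\[
\bigl|C-C_0-(\gamma_K-\gamma_{2K})\bigr|\le\tfrac18(\gamma_K-\gamma_{2K})+o(1)\gamma(K^{-2}+\eps),\qquad B=(1+o(1))\frac{C}{4\xi^2}.
\]
Run~\eqref{eq:flow} backwards, decreasing $\ln R$ by at most $\xi^{-2}$. The same bootstrap, now with $A=0$, shows that $c_i$ varies by $O(\Lambda^{-2})(i/K)^2b_i$ and $C$ by $O(\Lambda^{-2})\gamma(K^{-2}+\eps)$.

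As $B'=-C$, the quantity $B-C/\xi^2$ has derivative $-(1+O(\Lambda^{-2}))C$. It vanishes exactly once, when $\ln R$ has decreased by $(\frac34+O(\Lambda^{-2})+o(1))\xi^{-2}$. We stop there, so that (S3) holds.

Condition (S1) holds because the total error is at most $(\frac1{32}+O(\Lambda^{-2})+o(1))(i/K)^2b_i$. For (S2), recalling that $\eps\gamma\asymp\gamma_K-\gamma_{2K}$, we have
\[
|C-\gamma_K|\le\Bigl(\frac14+\frac1{4K^2}\Bigr)\gamma_{2K}+\frac14(\gamma_K-\gamma_{2K})+\frac{\gamma_K}{2K^2}\le\Bigl(\frac14+\frac1{K^2}\Bigr)\gamma_K.
\]
For (S4), we have $|\ln(R/4)|\le\frac12\xi^{-2}+\eta+\xi^{-2}\le2\xi^{-2}$. Throughout the flow $B\asymp\gamma\xi^{-2}$, so $s=\int(B/R)\,d\ln R\gtrsim\gamma\xi^{-4}$. Finally, $r_K$ and the stopping point are simple zeros, which gives continuity.
\end{proof}

From now on $\Lambda$ is fixed. An inverse limit of nonempty compact spaces is nonempty. Hence there is a sequence of standard models $\mathcal M_2,\mathcal M_4,\mathcal M_8,\ldots$ in which each $\mathcal M_K$ is obtained from $\mathcal M_{2K}$ by Lemma~\ref{lem:down}.

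\subsection{Going up one scale}

\begin{prop}\label{prop:up}
For $\eps$ small enough, independently of $K$, the following holds. If $x$ realizes $\mathcal M_K$, then $\mathcal M_{2K}$ is realized by some $\bar x$ with $\bar x_k\ge x_k$ for all $k\le K$.
\end{prop}

\begin{proof}
Let $m$ be the moments of $\mathcal M_{2K}$, and let $I$, $r_k$ and $s$ be as in Lemma~\ref{lem:down}. For $K\le k\le2K$, let $\mathcal N_k$ be the model of degree $k$ given by $m_1,\ldots,m_k$ and $r_k$. Thus $\mathcal N_{2K}=\mathcal M_{2K}$.

Let $X_k(\sigma)$ be the series of Lemma~\ref{lem:up}. We construct series $Y_1,\ldots,Y_{2K}$ in $\sigma$ such that:
\begin{itemize}
\item $0\le Y_k\le X_k$ coefficientwise, and $Y_k\equiv X_k$ modulo $\sigma^3$,
\item $(Y_1(s),\ldots,Y_k(s))$ realizes $\mathcal N_k$, for every $k\ge K$.
\end{itemize}
For $k\le K$ we take $Y_k=X_k$, which is possible by Lemma~\ref{lem:up}. The vector $\bar x=(Y_k(s))_{k\le2K}$ will then answer the question.

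Let $K<k\le2K$, and suppose that $Y_1,\ldots,Y_{k-1}$ are constructed. Let $\nu(x_1,\ldots,x_{k-1})$ be the $(k-1)$-lean series of $k$-fillings, so that $X_k=\nu(X_1,\ldots,X_{k-1})$. Set $Z=\nu(Y_1,\ldots,Y_{k-1})$. Then $0\le Z\le X_k$ and $Z\equiv X_k$ modulo $\sigma^3$.

\emph{What must be removed.} Apply Lemma~\ref{lem:up} at time zero. It shows that $(Y_1(s),\ldots,Y_{k-1}(s),Z(s))$ realizes $\mathcal N_{k-1}$, seen as a model of degree $k$. In this model both $z_{k-1}$ and $z_k$ vanish at $r_{k-1}$. Its $k$-th moment is therefore $m_k+E$, where
\begin{equation}\label{eq:need}
0<E=-r_{k-1}^k\,c_k(m,r_{k-1})\le2b_k\,r_{k-1}^k\lesssim\eps\gamma_KK^{-5}4^k.
\end{equation}
Here we used (ii), and $\ln(r_{k-1}/4)=O(K^{-2})$.

\emph{What can be removed.} Write
\[
[\sigma^3]X_k=\sum_{j<k}\frac{\partial\nu}{\partial x_j}(X(0))\,[\sigma^3]X_j+\kappa.
\]
The term $\kappa$ involves only coefficients of order at most two of the $X_j$, which are shared by the $Y_j$. Hence $[\sigma^3]Z\ge\kappa$. Moreover, $6\kappa$ counts the $k$-fillings with three probes not lying in a common $(k-1)$-block. By Proposition~\ref{prop:subst},
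\[
\Theta_k=6\kappa\,\frac{\partial F_k^{[k]}}{\partial x_k}(X(0)),
\]
where $\Theta_k$ refers to the model $\mathcal M_K$.

Let $Z^\circ$ be the Taylor polynomial of order two of $Z$. Since $F_k^{[k]}$ has nonnegative coefficients, lowering the last variable from $Z(s)$ to $Z^\circ(s)$ lowers the $k$-th moment by at least $s^3\Theta_k/6$. In $\mathcal M_K$ we have $C/B=\Lambda^2K^2\ge2(2k^2+3k)$ and $B\asymp\gamma_K(\Lambda K)^{-2}$. Proposition~\ref{prop:key} therefore gives
\begin{equation}\label{eq:have}
s^3\Theta_k\gtrsim\frac{\gamma_K^3}{(\Lambda K)^{12}}\cdot K4^k\cdot\frac{(\Lambda K)^4}{\gamma_K^2}\cdot(\Lambda K)^2=\Lambda^{-6}\gamma_KK^{-5}4^k.
\end{equation}
The bounds~\eqref{eq:need} and~\eqref{eq:have} have the same dependence on $K$. So $s^3\Theta_k/6>E$ once $\eps\Lambda^6$ is small.

\emph{Removal.} We lower the last variable until the $k$-th moment equals $m_k$. It then equals $Y_k(s)$, where $Y_k=Z^\circ+\vartheta(Z-Z^\circ)$ for some $\vartheta\in[0,1]$. The lower moments do not change.

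By Lemma~\ref{lem:eval}, each intermediate vector realizes a model $(\tilde m,\tilde R)$, and $\tilde R$ moves continuously from $r_{k-1}\in I$. For $r\in I$ we have $|z_k(\tilde m,r)-z_k(m,r)|\le E/r^k\le3b_k$. By (i), $\tilde R$ cannot reach an end of $I$. Its final value is thus the unique zero $r_k$, and the final model is $\mathcal N_k$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

In $\mathcal M_2$ we have $c_2=C/6>0$, $B=1-3c_2>0$ and $R>2$. By~\eqref{eq:disk}, its weights are $g_2=c_2/R^2>0$ and $g_1=1-(1+3c_2)/R>0$. As $B>0$, it is an ordinary subcritical Boltzmann model, whose generating functions converge. By~\eqref{eq:robust}, it is realized by $(N_1(g),N_2(g))$.

Proposition~\ref{prop:up} then provides realizations $x^{(K)}$ of all the $\mathcal M_K$. For fixed $k$, the sequence $x_k^{(K)}$ is nondecreasing. It is bounded by the $k$-th moment of $\mathcal M_K$, so it has a finite limit $w_k\ge0$. By monotone convergence, the total weight of lean disks of perimeter $2n$ with weights $w$ is the limit of the $n$-th moment of $\mathcal M_K$, namely $m_n^*$.

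It remains to identify the profile. By~\cite{BG12}, for formal weights $g$, disks with a given profile are counted by the product of the $R_i(g)$ over its steps $i\to i-1$. Here the $R_i(g)$ are the coefficients of the Stieltjes continued fraction of $\sum_nF_nz^n$, hence ratios of products of Hankel determinants in the $F_n$. Having a given profile is robust. After clearing denominators, we get a polynomial identity between lean series, all of which converge at $w$.

The Hankel determinants of $m^*$ are positive. Its continued fraction coefficients are the recurrence coefficients~\eqref{eq:Ri} of the ultraspherical polynomials. The theorem follows.\qed

\section{The scaling limit of the profile, and an obstruction}\label{sec:cons}

\subsection{Proof of Corollary~\ref{cor:bessel}}

Consider the Markov chain on the nonnegative integers with transitions
\[
P(i,i+1)=\frac{i+2\alpha}{2i+2\alpha},\qquad P(i,i-1)=\frac{i}{2i+2\alpha}.
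\]
We have $R_i=16P(i-1,i)P(i,i-1)$. By Theorem~\ref{thm:main}, the profile is this chain, started at $0$ and conditioned to be at $0$ at time $2n$. The drift at $i$ is $\alpha/(i+\alpha)$. By Lamperti's invariance principle~\cite{Lam62}, the rescaled unconditioned chain converges to the Bessel process of dimension $2\alpha+1$.

An induction on $l$ gives
\[
P^l(i,0)=\frac{l!}{2^l\,j!\,(\alpha+1)_{l-j}},\qquad j=\frac{l-i}2\in\{0,1,\ldots\},
\]
which decreases with $i$. Fix $u\in(0,1)$ and let $l\sim2nu$. On the first $2n-l$ steps, the conditioned chain has density $P^l(i,0)/P^{2n}(0,0)$ with respect to the unconditioned one, where $i$ is the position reached. By Stirling's formula, this density is bounded. For $i\sim y\sqrt{2n}$ it converges, locally uniformly in $y$, to $u^{-\alpha-1/2}e^{-y^2/2u}$. This is the corresponding density for the Bessel bridge, so convergence holds on $[0,1-u]$. The law of the profile is invariant under time reversal, which gives tightness on $[0,1]$.\qed

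\subsection{Proof of Theorem~\ref{thm:nogo}}

Disks of perimeter $2n$ with $d(v_0,v_n)=n$ are counted by $h_n=R_1(g)\cdots R_n(g)$. Call such a disk a \emph{lens} of length $n$ if its boundary is simple and its two sides are the only geodesics from $v_0$ to $v_n$. Lenses form a robust family, whose generating function we denote by $\ell_n$.

In any disk counted by $h_n$, the geodesics from $v_0$ to $v_n$ form a lattice for the right-to-left order. Its least element is the right side. Each atom differs from the right side along a single excursion, which encloses a lens. The lenses of two distinct atoms rest on edge-disjoint intervals of the right side, since the meet of these atoms is the right side itself. There is no atom only if the disk is reduced to a path.

Removing any set of these lenses leaves a disk counted by $h_n$. Conversely, arbitrary lenses may be glued on edge-disjoint intervals of the right side of such a disk. Inclusion-exclusion, as in the theory of heaps~\cite{Vie86}, gives
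\[
h_1(1-\ell_1)=h_2\bigl((1-\ell_1)^2-\ell_2\bigr)=h_3\bigl((1-\ell_1)^3-2(1-\ell_1)\ell_2-\ell_3\bigr)=1.
\]

Suppose that nonnegative weights as in the statement exist. The lean series of $h_n$ and $\ell_n$ are dominated by that of $F_n$, so these identities may be evaluated. The continued fraction coefficients of $\mu^nm_n^*$ are $\mu R_i$, with $R_i$ as in~\eqref{eq:Ri}. Set
\[
\rho_2=\frac{R_2}{R_1}=\frac{2\alpha+1}{\alpha+2},\qquad\rho_3=\frac{R_3}{R_1}=\frac{3(\alpha+1)^2}{(\alpha+2)(\alpha+3)}.
\]
Solving for $\ell_3$, we find
\[
(\mu R_1)^3\rho_2\rho_3\,\ell_3=\rho_3(2-\rho_2)-1=-\frac{(\alpha-1)(\alpha^2-\alpha-3)}{(\alpha+2)^2(\alpha+3)}.
\]
This is negative for $\alpha>(1+\sqrt{13})/2$, whereas $\ell_3$ is a sum of nonnegative weights.\qed

\section{Conclusion}\label{sec:conc}

We have realized an interval of multicritical models, with $\alpha>2$, by probability measures on planar maps. The largest $\alpha_c$ such that the conclusion of Theorem~\ref{thm:main} holds on $(2,\alpha_c)$ satisfies $2<\alpha_c\le(1+\sqrt{13})/2$, and we do not know its value. The upper bound concerns the exact partition functions~\eqref{eq:target}. It does not exclude that other weights on lean maps reach larger exponents. Lean quadrangulations are a natural candidate.

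Corollary~\ref{cor:bessel} describes only the distances from one point along the boundary. We have not proved that the whole maps converge in the Gromov--Hausdorff sense. We expect that they do, to new spaces with macroscopic holes. It would then be interesting to find their dimension, and to understand in which sense the exponent $2\alpha$ of the signed model appears in them.

Finally, the substitution of Section~\ref{sec:bulbs} is expressed on the universal cover, and should extend to higher genus. This would give a probabilistic meaning to maps with tight boundaries of any topology near the multicritical points constructed here.

\end{document}
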